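\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{The exact range of equidistribution for rational points on non-linear horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take the points with parameter $k/N$ on a non-linear horocycle section in the space of affine unimodular lattices, and expand the section by a factor $M$. Pattison proved that these points equidistribute when $M\asymp N$. We find the necessary and sufficient condition on $N,M\to\infty$: for asymptotically all $k$, the reduced denominator of $k/N$ must be large compared with $\sqrt M$. This holds whenever $M\le N^{2-\epsilon}$, and for prime $N$ it holds exactly when $M=o(N^2)$. It follows that the limit law for the pigeonhole statistics of $\sqrt n$ modulo one is already visible in $M^{1/2+\epsilon}$ evenly spaced pigeonholes of width $1/M$. The exponent $1/2$ is best possible.
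\end{abstract}

\section{Introduction}

Write $\T=\R/\Z$. For real $M\ge1$, $s\ge0$ and $x_0\in[0,1)$, let
\[
S_M(x_0,s):=\big|\{1\le n\le sM:\ \sqrt n\in[x_0-\tfrac1{2M},x_0+\tfrac1{2M})+\Z\}\big|.
\]
We sample this count at the multiples of $1/N$, where $N$ is a positive integer, and put
\[
E_{j,N,M}(s):=\frac1N\big|\{0\le k<N:\ S_M(\tfrac kN,s)=j\}\big|.
\]
For $M=N$ the windows tile $\T$. This is the setting of Pattison \cite{Pa21}, who showed that these \emph{pigeonhole statistics} tend to a limit $E_j(s)$. The same limit governs a window with a Lebesgue-random centre \cite{EM}. When $M$ is much larger than $N$, the windows cover only a small part of the circle, and we ask how sparse they may become before the limit changes.

Call a sequence of pairs $(N,M)$ with $N,M\to\infty$ \emph{admissible} if
\begin{equation}\label{adm}
\frac1N\Big|\Big\{0\le k<N:\ \frac{N}{\gcd(k,N)}\le K\sqrt M\Big\}\Big|
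=\frac1N\sum_{\substack{q\mid N\\ q\le K\sqrt M}}\varphi(q)\to0
\quad\text{for every }K>0 .
\end{equation}

\begin{theorem}\label{pigeon}
Along every admissible sequence, $E_{j,N,M}(s)\to E_j(s)$ for all integers $j\ge0$ and all $s\ge0$. If instead $N\to\infty$ and $N^2/M\to0$, then $E_{0,N,M}(s)\to1$, whereas $E_0(s)<1$ for $s>0$.
\end{theorem}

\begin{remark}
Admissibility implies $M=o(N^2)$, and is equivalent to it for prime $N$. For general $N$, the mean of $\log\gcd(k,N)$ is $\sum_{p^i\mid N}p^{-i}\log p\ll\log\log N$. So \eqref{adm} holds as soon as $\log(N^2/M)/\log\log N\to\infty$, and in particular when $M\le N^{2-\epsilon}$. The condition $M=o(N^2)$ does not suffice along the factorials, where $\gcd(k,N)\to\infty$ in probability.
\end{remark}

As in \cite{Pa21}, one can follow all values of $s$ at once. Choose $k$ uniformly from $\{0,\dots,N-1\}$, and let $\xi_{N,M}$ be the point process on $[0,\infty)$ with $\xi_{N,M}([0,s])=S_M(k/N,s)$.

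\begin{theorem}\label{process}
Along every admissible sequence, $\xi_{N,M}$ converges in distribution to the point process $\xi$ defined in \eqref{limit}.
\end{theorem}

\subsection{Ergodic Theory}

Let $G=\mathrm{SL}(2,\R)\ltimes\R^2$, with product $(A,\zeta)(A',\zeta')=(AA',\zeta A'+\zeta')$, and let $\Gamma=\mathrm{SL}(2,\Z)\ltimes\Z^2$. The space $X=\Gamma\backslash G$ has an invariant probability measure $m_X$. We identify $\Gamma(A,\zeta)$ with the affine lattice $\Z^2A+\zeta$. In terms of the triangle $\tau(s)=\{(U,V):|V|\le U\le\sqrt s\}$, the limits above are given by
\begin{equation}\label{limit}
\xi([0,s])=|x\cap\tau(s)|,\qquad E_j(s)=m_X\{x:\ |x\cap\tau(s)|=j\},
\end{equation}
where $x\in X$ has law $m_X$.

Put $a(M)=(\mathrm{diag}(M^{-1/2},M^{1/2}),0)$. A \emph{horocycle section} is a map
\[
\sigma(t)=\bigg(\begin{pmatrix}1&2t\\0&1\end{pmatrix},(x(t),y(t))\bigg),\qquad x,y\in C^\infty(\R).
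\]
Following \cite{EM}, it is \emph{non-linear} if $\{t:y(t)=\alpha t+\beta\}$ is a null set for all $\alpha,\beta\in\Q$. The section attached to $\sqrt n$ has $(x(t),y(t))=(t,t^2)$.

Elkies and McMullen \cite{EM} deduced from Ratner's theorem that, for periodic non-linear $\sigma$, the curve $\Gamma\sigma(t)a(M)$ equidistributes as $M\to\infty$. For $M=o(N)$ the same then holds for the points $t=k/N$, because their spacing tends to zero. Pattison \cite[Theorem 1.4]{Pa21} treated the case $M\asymp N$ of bounded spacing. Our main result covers all $N$ and $M$, and does not need periodicity.

\begin{theorem}\label{main}
Let $\sigma$ be a non-linear horocycle section, let $I$ be a bounded interval of positive length, and let $N,M\to\infty$. Then
\begin{equation}\label{equi}
\frac1{N|I|}\sum_{k/N\in I}f\big(\Gamma\sigma(\tfrac kN)a(M)\big)\to\int_Xf\,dm_X
\end{equation}
holds for all bounded continuous $f:X\to\R$ if and only if the sequence $(N,M)$ is admissible.
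\end{theorem}

As usual, \eqref{equi} then extends to bounded measurable $f$ which are continuous $m_X$-almost everywhere.

\begin{remark}
In \cite{Pa22}, Pattison obtains a power saving at $M=N$, also for primitive fractions, for those sections whose continuous translates equidistribute with a power saving. Theorem \ref{main} gives no rate.

On the modular surface, the points $k/N+i/M$ equidistribute for $M\asymp N^\alpha$ with $0<\alpha<2$, and this fails at $\alpha=2$. See Burrin, Shapira and Yu \cite{BSY}, and also \cite{ELS}. There one can use the symmetry which exchanges $k/N+i/M$ with $-\bar k/N+iM/N^2$. In $X$ this symmetry does not take the points of a smooth section to those of another.
\end{remark}

\subsection{Outline of Proof}

For $M/N\to\infty$, consecutive points drift apart, and the unipotent invariance used in \cite{Pa21} is no longer apparent. We use exponential sums instead. Section \ref{X} reduces \eqref{equi} to test functions coming from the Fourier decomposition of Str\"ombergsson \cite{St}, also used in \cite{BV,Vi}.

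Section \ref{bulk} treats $M\le N^{2-\epsilon}$. The sums there have the shape $\sum e(-l\bar d/c+nc\,y(d/2c))$, and run over fractions $d/2c$ very close to $\frac1N\Z$. For $l\neq0$ we extract a prime factor, as in the work of Daboussi and K\'atai \cite{Kat}, and apply Karatsuba's method for short Kloosterman sums \cite{Kar}. The moments are averaged over the modulus as in \cite{FS,Ir}. The phase involving $y$ is locally polynomial, and is absorbed by discretising its coefficients, as in \cite{HP}. For $l=0$ we show that a lack of cancellation imposes a divisibility condition which few $c$ satisfy.

Section \ref{crit} treats $M=N^{2-o(1)}$, where the sums run over a modular hyperbola to a single modulus $q$. Near points with $y''\ne0$ we use Weyl's inequality if $q$ has a large square factor, and the shifting method of Burgess \cite{Bu} (compare \cite{FI}) if it does not. Near points where $y$ is flat we use K\'atai's method and the Weil bound. Section \ref{complete} assembles the proof of Theorem \ref{main}, and Section \ref{stats} deduces Theorems \ref{pigeon} and \ref{process}.

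\section{The Space $X$}\label{X}

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. A bar denotes a modular inverse. Throughout,
\[
C:=\sqrt M .
\]

\subsection{Test functions}

Let $x=L+\zeta\in X$, and let $v$ be a primitive vector of $L$ in $\mathcal V=\{v\in\R^2:v_1>0,\ v_2\ne0\}$. Choose $v'\in L$ with $v_1'v_2-v_2'v_1=1$. Then
\[
u(v)=v_1'/v_1,\qquad\theta(v)=v_1\zeta_2-v_2\zeta_1
\]
are well defined modulo $1$. For $\psi\in C_c^\infty(\mathcal V)$ and $l,n\in\Z$, put
\[
\Theta(x)=\Theta_{\psi,l,n}(x):=\sum_{v\in L\text{ primitive}}\psi(v)\,e\big(lu(v)+n\theta(v)\big).
\]
The slopes of the vectors which occur are bounded and $\gg1$ apart, so the sum has $O(1)$ terms. By Mahler's criterion $\Theta\in C_c(X)$. Unfolding gives $m_X(\Theta)=\frac6{\pi^2}\int\psi$ if $l=n=0$, and $m_X(\Theta)=0$ otherwise.

\begin{lemma}\label{test}
If probability measures $\nu_i$ on $X$ satisfy $\nu_i(\Theta)\to m_X(\Theta)$ for every $\Theta$, then $\nu_i\to m_X$ weakly.
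\end{lemma}

\begin{proof}
Let $\nu$ be a weak-star limit point. By uniform approximation, $\nu$ and $m_X$ agree on $\sum_v\Psi(v,u(v))e(n\theta(v))$ for all $\Psi\in C_c(\mathcal V\times\T)$. The map $(v,u)\mapsto L$ is a local homeomorphism from $\mathcal V\times\T$ onto $\mathrm{SL}(2,\Z)\backslash\mathrm{SL}(2,\R)$. Cover $\mathcal V\times\T$ by countably many open sets on which it is injective, and take $\Psi$ supported in one of them.

The case $n=0$ shows that $\nu$ projects to the Haar probability measure. The case $n\ne0$ shows that, for almost every $L$, the conditional measure on $\R^2/L$ annihilates $e(n\theta(v))$ for every primitive $v\in L\cap\mathcal V$. When $L$ has no non-zero vector on the axes, these are all the non-trivial characters of $\R^2/L$. Hence $\nu=m_X$.
\end{proof}

Since $\Theta$ is bounded, \eqref{equi} follows once we show, for all $\Theta$ and all $w\in C_c^\infty(\R)$, that
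\begin{equation}\label{goal}
S:=\frac1N\sum_{k\in\Z}w(\tfrac kN)\,\Theta\big(\Gamma\sigma(\tfrac kN)a(M)\big)\to m_X(\Theta)\int w .
\end{equation}
From now on $\sigma$, $w$ and $\Theta$ are fixed. Implied constants may depend on them and on other fixed parameters.

\subsection{Auxiliary estimates}

The first lemma is a form of Weyl's inequality \cite[Proposition 2.2 of the erratum]{GT}.

\begin{lemma}\label{weyl}
For each $s$ there is $K\ge1$ with the following property. Let $F$ be a real polynomial of degree at most $s$ in one or two variables, each running over $\{1,\dots,T\}$. Suppose that the mean of $e(F)$ has modulus at least $\epsilon\in(0,\frac12)$. Then there is an integer $1\le Q\le\epsilon^{-K}$ such that $\|Q\alpha\|\le\epsilon^{-K}T^{-i}$ for every coefficient $\alpha$ of a monomial of degree $i\ge1$.
\end{lemma}

Given a large integer $q$ and a real $\vartheta$, let $f$ be the least positive integer with $\|f\vartheta\|\le q^{-1/4}$. Put $\chi(\vartheta)=1/\varphi(f)$ if $f\le q^{1/10}$, and $\chi(\vartheta)=0$ otherwise.

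\begin{lemma}\label{weil}
Let $b$ be a unit modulo $q$, and let $J_1,J_2$ be intervals of length at most $q$. Then
\begin{equation}\label{weil1}
\sum_{\substack{a\in J_1,\ k\in J_2\\ bak\equiv1\ (q)}}e(\vartheta a)=\frac{|J_2|}q\sum_{\substack{a\in J_1\\(a,q)=1}}e(\vartheta a)+O(q^{1/2+o(1)}).
\end{equation}
If $|J_1|\ge q^{1/2}$, the sum on the right has modulus at most $|J_1|\frac{\varphi(q)}q\big(\chi(\vartheta)+O(q^{-1/20})\big)$.
\end{lemma}

\begin{proof}
Complete both sums. The zero frequency in $k$ gives the main term. A frequency $0<|h|\le q/2$ has weight $O(1/|h|)$, and gives Kloosterman sums which are $\ll q^{1/2+o(1)}(h,q)^{1/2}$ by the Weil bound \cite[Corollary 11.12]{IK}. The frequencies in $a$ have total weight $O(\log q)$. This proves \eqref{weil1}.

Write the last sum as $\sum_{g\mid q}\mu(g)\sum_{g\mid a}e(\vartheta a)$. Terms with $g>q^{1/10}$ or $\|g\vartheta\|>q^{-1/4}$ contribute $O(|J_1|q^{-1/10+o(1)})$. If any other $g$ exists, then $f\le q^{1/10}$ and $\vartheta=b_0/f+\vartheta_0$ with $(b_0,f)=1$ and $|\vartheta_0|\le q^{-1/4}$. Comparing the two rational approximations shows that $f\mid g$. For multiples $g$ of $f$, the inner sum is $g^{-1}\int_{J_1}e(\vartheta_0t)\,dt+O(|J_1|q^{-1/4})$. Finally, $|\sum_{f\mid g\mid q}\mu(g)/g|\le\varphi(q)/(q\varphi(f))$.
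\end{proof}

\begin{lemma}\label{flat}
For almost every $t_0$, if $y^{(i)}(t_0)=0$ then all higher derivatives vanish at $t_0$, and the Taylor series of $y$ at $t_0$ is not $\alpha t+\beta$ with $\alpha,\beta\in\Q$.

Moreover, given a compact set, there is $\Delta=\Delta(N)\to0$ with $\Delta=N^{-o(1)}$ and the following property. If $t_0$ lies in that set and the Taylor series at $t_0$ is a polynomial $Y$, then $|y-Y|\le N^{-2}$ on $[t_0-3\Delta,t_0+3\Delta]$ for large $N$.
\end{lemma}

\begin{proof}
A point with $y^{(i)}=0\ne y^{(i+1)}$ is an isolated zero of $y^{(i)}$, so there are only countably many such points. The claim about $\alpha t+\beta$ follows from non-linearity. For the last part, take $\Delta=N^{-3/m}$, where $m\to\infty$ sufficiently slowly, and apply Taylor's theorem to order $m$.
\end{proof}

\section{The Range $M\le N^{2-\epsilon}$}\label{bulk}

\begin{proposition}\label{bulkprop}
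Fix $0<\delta\le\frac14$. Then \eqref{goal} holds if $N\to\infty$ and $N^{2/5}\le C\le N^{1-\delta}$.
\end{proposition}

In this section $R=N/C\ge N^\delta$. At $t=k/N$, the translation part is $\zeta=(x(t)/C,Cy(t))$, and the primitive vectors are
\[
v=\big(c/C,\ C(2ct-d)\big)=(c/C,\ r/R),\qquad r=2ck-dN,\quad(c,d)=1 .
\]
On the support of $\psi$ we have $c\asymp C$, $|r|\asymp R$ and $t=d/2c+O(C^{-2})$. Also $u(v)=-\bar d/c$ and $\theta(v)=c\,y(d/2c)+O(1/C)$. With $\Lambda_c=\{(r,d)\in\Z^2:r+dN\equiv0\ (2c)\}$, we obtain
\begin{equation}\label{S}
S=\frac1N\sum_c\sum_{\substack{(r,d)\in\Lambda_c\\(c,d)=1}}w\Big(\frac d{2c}\Big)\psi\Big(\frac cC,\frac rR\Big)e\Big(-\frac{l\bar d}c+nc\,y\Big(\frac d{2c}\Big)\Big)+o(1).
\end{equation}
In $\Lambda_c$, the coordinate $r$ is a multiple of $g=(2c,N)$, and each such $r$ occurs with $g$ classes $d\bmod 2c$. Hence, for every $R'>0$,
\begin{equation}\label{count}
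|\{(r,\,d\bmod 2c):\ (r,d)\in\Lambda_c,\ 0<|r|\le R'\}|\le2R' .
\end{equation}
In particular, we may discard any $o(C)$ values of $c$ from \eqref{S}.

Fix a small $\eta>0$, which will tend to zero after $N\to\infty$. Let $\cP$ be the set of primes in $(N^\eta,N^{\delta/10}]$, and let
\[
\cL=\sum_{p\in\cP}\frac1p=\log\frac{\delta}{10\eta}+o(1).
\]
The constants in error terms $O(\cL^{-1/2})$ and $O(\cL^{-1})$ will not depend on $\eta$.

\subsection{The case $l\ne0$}

By a partition of unity, assume that $w$ is supported in an interval of length less than $1$. We may then replace $w$ and $y$ by smooth $1$-periodic functions and sum over $d\bmod 2c$. Discard the $O(CN^{-\delta/10+o(1)})$ values of $c$ with $g>N^{\delta/10}$.

\medskip\noindent\emph{Extracting a prime.}
Let $\cP_c$ consist of the primes in $\cP$ not dividing $2cN$. This removes only boundedly many primes. Let $\omega_c(r)$ count the $p\in\cP_c$ dividing $r$. The Tur\'an--Kubilius inequality, applied to $r/g$, gives $\sum_{(r,d)}(\omega_c(r)-\cL)^2\ll R\cL$. So inserting the factor $\omega_c(r)/\cL$ changes \eqref{S} by $O(\cL^{-1/2})$.

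Since $p$ is a unit modulo $2c$, the pairs whose first coordinate is divisible by $p$ are exactly the pairs $(pr,\,pd\bmod 2c)$ with $(r,d)\in\Lambda_c$. After a dyadic decomposition, it suffices to save a power of $N$ in
\[
S_P=\frac1N\sum_{c,r,d}\bigg|\sum_{p\in\cP_c\cap(P,2P]}w\Big(\frac{pd}{2c}\Big)\psi\Big(\frac cC,\frac{pr}R\Big)e\Big(-\frac{l\bar d\bar p}c+nc\,y\Big(\frac{pd}{2c}\Big)\Big)\bigg|,
\]
for $N^\eta\le P\le N^{\delta/10}$. Here $c\asymp C$, $(r,d)\in\Lambda_c$, $(c,d)=1$ and $0<|r|\ll R/P$. By \eqref{count} there are $O(N/P)$ such triples.

\medskip\noindent\emph{Passing to short progressions.}
Put
\[
s=\lceil8/\eta\rceil+1,\qquad H=\lfloor N^{\eta/2}\rfloor,\qquad T=\lfloor N^{\eta/(10s^2)}\rfloor,
\]
and fix an integer $m$ with $T^m\ge N$. For each $(c,d)$, Dirichlet's theorem gives $1\le h\le H$ with $\|hd/2c\|\le1/H$. Any $F$ supported on the integers of $(P,2P]$ satisfies
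\[
\sum_pF(p)=\frac1T\sum_{0\le z\le2P}\sum_{j=1}^TF(z+jh).
\]
Along $p=z+jh$, the factors $w$ and $\psi$ vary by $O(T/H+HT/P)=O(1/T)$. The phase $nc\,y(pd/2c)$ is a polynomial in $j$ of degree less than $s$, up to an error $O(C(T/H)^s)=O(1/T)$. Round its non-constant coefficients modulo $1$ to multiples of $T^{-s}$. This costs another $O(1/T)$, and leaves a fixed family $\mathcal F$ of at most $T^{s^2}$ polynomials.

The sum over $j$ is therefore $\ll1+W(c,z,-l\bar d)$, where
\[
W(c,z,B)=\max_{h\le H,\ F\in\mathcal F}\bigg|\sum_{\substack{1\le j\le T\\ z+jh\in\cP_c\cap(P,2P]}}e\Big(\frac{B\,\overline{(z+jh)}}c+F(j)\Big)\bigg| .
\]

\medskip\noindent\emph{The moment bound.}
Replace the maximum by a sum. By orthogonality,
\[
\sum_{B\bmod c}W(c,z,B)^{2m}\le c\,T^{s^2}\sum_{h\le H}\mathcal E(c,z,h),
\]
where $\mathcal E$ counts the $2m$-tuples of primes $p_i=z+j_ih\in\cP_c$ with
\[
\bar p_1+\dots+\bar p_m\equiv\bar p_{m+1}+\dots+\bar p_{2m}\pmod c .
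\]
If the corresponding identity between the fractions $1/p_i$ holds in $\Q$, the two sides contain the same primes with the same multiplicities, since all $p_i>m$. There are $O(T^m)$ such tuples. For any other tuple, $c$ divides a non-zero integer of size $N^{O(1)}$, which allows $N^{o(1)}$ values of $c$. Thus $\sum_c\mathcal E\ll CT^m+T^{2m}N^{o(1)}\ll T^{2m}N^{o(1)}$, and
\[
\sum_{c,z,B}W(c,z,B)^{2m}\ll CPH\,T^{s^2+2m}N^{o(1)} .
\]
A given pair $(c,B)$ arises from $O(1)$ classes $d\bmod 2c$, because $l\ne0$ is fixed. So it arises from $O(1+R/PC)$ pairs $(r,d)$. H\"older's inequality over the $O(N)$ quadruples $(c,r,d,z)$ now gives
\[
S_P\ll\frac1T+\Big(\Big(\frac PR+\frac1C\Big)HT^{s^2}N^{o(1)}\Big)^{1/2m}\ll\frac1T+N^{-\delta/4m}.
\]
Hence $S=O(\cL^{-1/2})+o(1)$. Letting $\eta\to0$ proves Proposition \ref{bulkprop} for $l\ne0$.

\subsection{The case $l=0$}

Remove the condition $(c,d)=1$ from \eqref{S} by M\"obius inversion. The terms with $f\mid(c,d)$ form a sum of the same kind, with $\psi(f\,\cdot)$ and $fn$ in place of $\psi$ and $n$. By \eqref{count} this sum has $O(N/f^2)$ terms. As $\sum\mu(f)f^{-2}=6/\pi^2$, it suffices to show that the sum $S^*$, given by \eqref{S} without the coprimality condition, tends to $\int w\int\psi$ for $n=0$ and to $0$ for $n\ne0$.

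Rescale $\Lambda_c$ to the lattice $\Lambda_c'$ of points $(\rho,t)=(r/R,d/2c)$. It has covolume $1/R$ and contains $(0,1)$. Since $k$ and $d$ are integral coordinates on it, its dual lattice consists of the vectors
\begin{equation}\label{dual}
\big(aR/2c,\ aN+2cb\big),\qquad a,b\in\Z .
\end{equation}

Let $V=N^{o(1)}$ be the largest number of divisors of an integer up to $N^2$. Call $c$ \emph{good} if no non-zero dual vector has length at most $\sqrt R/V$. Such a short vector has $a\ne0$, because $c>\sqrt R$. There are $O(C/V^2)$ possibilities for $a$ together with the second coordinate $b'$, and $c$ divides $aN-b'\ne0$. So all but $O(C/V)=o(C)$ values of $c$ are good, and we discard the others.

For good $c$, a reduced basis $\mathbf b_1,\mathbf b_2$ of $\Lambda_c'$ has $|\mathbf b_i|=R^{-1/2}N^{o(1)}$. With $\Delta$ from Lemma \ref{flat}, put
\[
T=\lfloor\Delta/\max|\mathbf b_i|\rfloor=R^{1/2}N^{o(1)},\qquad
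\Pi_c=\{j_1\mathbf b_1+j_2\mathbf b_2:1\le j_1,j_2\le T\},
\]
and define
\[
A_c(t)=\frac1{T^2}\sum_{(\rho',t')\in\Pi_c}e\big(nc\,y(t+t')\big),\qquad
S^*(t_0)=\frac1{2\Delta N}\sum_{c\text{ good}}\ \sum_{\substack{(\rho,t)\in\Lambda_c'\\|t-t_0|\le\Delta}}\psi\Big(\frac cC,\rho\Big)A_c(t).
\]
Averaging $S^*$ over shifts by $\Pi_c$ gives $S^*=\int w(t_0)S^*(t_0)\,dt_0+o(1)$. Since $|\mathbf b_i|=o(\Delta)$, the functions $S^*(t_0)$ are uniformly bounded, and
\begin{equation}\label{riemann}
\frac1{2\Delta R}\sum_{\substack{(\rho,t)\in\Lambda_c'\\|t-t_0|\le\Delta}}\psi\Big(\frac cC,\rho\Big)=\int\psi\Big(\frac cC,\rho\Big)d\rho+o(1).
\end{equation}
This settles $n=0$. For $n\ne0$, it is enough by dominated convergence to prove that $S^*(t_0)\to0$ for each fixed $t_0$ as in Lemma \ref{flat}. Put $s=\lceil4/\delta\rceil$.

\medskip\noindent\emph{Case 1: $y^{(s)}(t_0)\ne0$.}
Define $t^*\asymp C^{-1/s}$ by $|nc\,y^{(s)}(t_0)|(t^*)^s/s!=\sqrt2$. Then $|\mathbf b_i|=o(t^*)$, so there is a lattice point $(\rho_1,t_1)=(0,t^*)+o(t^*)$. Its coordinates in the basis $\mathbf b_1,\mathbf b_2$ are $o(T)$. For fixed $T_0$, it follows that $A_c(t)$ is, up to $o(1)$, an average of the means
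\[
\frac1{T_0}\sum_{j=1}^{T_0}e\big(nc\,y(t+t'+jt_1)\big).
\]
For $|t-t_0|\le\Delta$, the phase is, up to $o(1)$, a polynomial in $j$ of degree $s$ with leading coefficient $\pm\sqrt2$. By Lemma \ref{weyl}, these means are uniformly small when $T_0$ is large. Hence $S^*(t_0)\to0$.

In the remaining cases $y^{(s)}(t_0)=0$, so by Lemma \ref{flat} we may replace $y$ by a fixed polynomial $Y$.

\medskip\noindent\emph{Case 2: $Y=\alpha t+\beta$ with $\alpha\in\Q$.}
Then $\beta\notin\Q$, and $e(ncY(d/2c))=e(n\beta c)e(n\alpha d/2)$. The second factor is a character of $\Lambda_c'$ of bounded order. If $n\alpha/2\notin\Z$ it is non-trivial, and $A_c(t)=o(1)$ at lattice points. Otherwise \eqref{riemann} gives
\[
S^*(t_0)=\frac1C\sum_ce(n\beta c)\int\psi(c/C,\rho)\,d\rho+o(1)\to0 .
\]

\medskip
Now let $Y$ have degree $i\ge1$ and leading coefficient $\lambda$, where $i\ge2$ or $\lambda\notin\Q$. Fix $\epsilon>0$. Let $\mathcal B$ be the set of good $c$ such that $|A_c(t)|\ge\epsilon$ for some $t$ with $|t-t_0|\le\Delta$. It remains to prove that $|\mathcal B|=o(C)$.

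Apply Lemma \ref{weyl} to the coefficients of degree $i$, and take a common multiple of the finitely many possible $Q$. We obtain a fixed non-zero integer multiple $\gamma$ of $\lambda$ such that, for $c\in\mathcal B$, the multilinear form $2c\gamma\,t_1\cdots t_i$ in the vectors $z_j=(\rho_j,t_j)$ is within $O(T^{-i})$ of an integer on every tuple of basis vectors. Therefore
\begin{equation}\label{form}
2c\gamma\,t_1\cdots t_i-\phi(z_1,\dots,z_i)\in\Z\qquad\text{for all }z_1,\dots,z_i\in\Lambda_c',
\end{equation}
where $\phi$ is multilinear and $|\phi(z_1,\dots,z_i)|\le N^{o(1)}|z_1|\cdots|z_i|$.

\medskip\noindent\emph{Case 3: $\lambda\in\Q$ and $i\ge2$.}
We may take $\gamma\in\Z$. In \eqref{form}, let $z_2=(r_0/R,d_0/2c)$ be a basis vector with $d_0\ne0$, and let $z_3=\dots=z_i=(0,1)$. The resulting linear form in $z_1$ is a dual vector \eqref{dual} within $R^{-1/2}N^{o(1)}$ of $(0,\gamma d_0)$. Thus
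\[
|a|\le CR^{-3/2}N^{o(1)},\qquad aN+2cb=\gamma d_0 .
\]
Here $a\ne0$, since $0<|\gamma d_0|<2c$. Multiplying by $N$ and using $d_0N\equiv-r_0\ (2c)$, we find that $c\mid aN^2+\gamma r_0$. This integer is non-zero, because $|r_0|\le R^{1/2}N^{o(1)}$. There are at most $CR^{-1}N^{o(1)}$ pairs $(a,r_0)$, so the divisor bound gives $|\mathcal B|=o(C)$.

\medskip\noindent\emph{Case 4: $\lambda\notin\Q$.}
Take $z_2=\dots=z_i=(0,1)$ in \eqref{form}. For each $c\in\mathcal B$ we obtain integers $a,b$ with
\begin{equation}\label{lin}
|a|\le N^{o(1)}C/R,\qquad|aN+2cb-2c\gamma|\le N^{o(1)} .
\end{equation}
By the Tur\'an--Kubilius inequality, all but a proportion $O(\cL^{-1})$ of the integers $c\asymp C$ have a prime factor in $\cP$. For each such $c\in\mathcal B$, choose one such factor $p$ and write $c=pc_1$.

If $p\mid a$, then \eqref{lin} gives $\|2\gamma c_1\|\le N^{-\eta+o(1)}$. Since $\gamma$ is a fixed irrational, this holds for $o(C/p)$ values of $c_1$, uniformly in $p$. These $c$ number $o(C\cL)=o(C)$.

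Among the $c$ with $p\nmid a$, the map $c\mapsto c_1$ is injective. Indeed, suppose that $c'=p'c_1$ satisfies \eqref{lin} with $a',b'$, and that $p'\ne p$. Eliminating $\gamma$ gives
\[
|(ap'-a'p)N+2cp'(b-b')|\le N^{\delta/10+o(1)} .
\]
So $ap'-a'p$ and $p'(b-b')$ define a dual vector of length at most $N^{\delta/10+o(1)}$. As $c$ is good, this vector is zero, which forces $p\mid a$, a contradiction. Hence these $c$ number $O(CN^{-\eta})$.

Altogether $|\mathcal B|/C\le O(\cL^{-1})+o(1)$. Letting $\eta\to0$ completes the proof of Proposition \ref{bulkprop}. \qed

\section{The Critical Range}\label{crit}

Near $M=N^2$ we treat each reduced denominator separately. In this section $R=q/C$.

\begin{proposition}\label{critprop}
Fix $\iota\in\{1,2\}$. Let $q\to\infty$ through integers coprime to $\iota$, with $R\to\infty$ and $R=q^{o(1)}$. Then, for every $w\in C_c^\infty(\R)$,
\[
\frac1{\varphi(q)}\sum_{(k,q)=1}w(\tfrac kq)\,\Theta\big(\Gamma\sigma(\tfrac{\iota k}{2q})a(M)\big)\to m_X(\Theta)\int w .
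\]
\end{proposition}

Write $y(t)$ for $y(\iota t/2)$, which is again non-linear. Take $\Delta=\Delta(q)$ and a fixed $t_0$ as in Lemma \ref{flat}, and put $I_0=[t_0-\Delta,t_0+\Delta]$. The interval $qI_0$ contains $2\Delta\varphi(q)+O(q^{o(1)})$ integers coprime to $q$. By dominated convergence, it suffices to show that
\begin{equation}\label{local}
\Sigma:=\sum_{\substack{k\in qI_0\\(k,q)=1}}\Theta\big(\Gamma\sigma(\tfrac{\iota k}{2q})a(M)\big)=2\Delta\varphi(q)\big(m_X(\Theta)+o(1)\big).
\end{equation}

The vectors of $L$ are now $v=(c/C,r/R)$ with $r\equiv\iota ck\ (q)$. For $r\ne0$ we can write uniquely
\begin{equation}\label{param}
c=ra+iq,\qquad0\le i<|r|,\quad a\in\Z,\quad\iota ak\equiv1\ (q).
\end{equation}
The vector $v$ is primitive exactly when $(i,r)=1$, and then
\[
u(v)=\frac{v_2'}{v_2}+\frac1{v_1v_2}=-\frac{\bar i}r+\frac1{v_1v_2},\qquad\theta(v)=c\,y(k/q)+O(1/C).
\]
With $\tilde\psi(v)=\psi(v)e(l/v_1v_2)$, this gives
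\begin{equation}\label{Sigma}
\Sigma=\sum_{r,i}e\Big(-\frac{l\bar i}r\Big)\Sigma_{r,i}+o(\Delta\varphi(q)),\qquad
\Sigma_{r,i}=\sum_{\substack{a\in\Z,\ k\in qI_0\\ \iota ak\equiv1\ (q)}}\tilde\psi\Big(\frac cC,\frac rR\Big)e\big(nc\,y(\tfrac kq)\big).
\end{equation}
There are $O(R^2)=q^{o(1)}$ pairs $(r,i)$, and $\Delta\varphi(q)=q^{1-o(1)}$. So an error $O(q^{1-\kappa})$ in $\Sigma_{r,i}$, with $\kappa>0$ fixed, is negligible.

For $n=0$, \eqref{weil1} and partial summation give
\[
\frac{\Sigma}{2\Delta\varphi(q)}=\frac1R\sum_r\frac1{|r|}\sum_ie\Big(-\frac{l\bar i}r\Big)\int\tilde\psi\Big(v_1,\frac rR\Big)dv_1+o(1).
\]
The sum over $i$ is a Ramanujan sum. It is $O(1)$ for $l\ne0$. For $l=0$ it is $\varphi(|r|)$, and $\varphi(r)/r$ has mean value $6/\pi^2$. This proves \eqref{local} for $n=0$.

From now on $n\ne0$. Let $D^2$ be the largest square dividing $q$. Passing to a subsequence, we may assume that either $D$ exceeds a fixed positive power of $q$, or $D=q^{o(1)}$.

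\subsection{The case $y''(t_0)\ne0$, with a large square factor}

Fix $(r,i)$. In terms of $(u,t)=(a/q,k/q)$, the phase in $\Sigma_{r,i}$ is
\[
\Phi(u,t)=nq(ru+i)\,y(t).
\]
Restrict $k$ to a unit class modulo $q/D$. Since $q\mid(q/D)^2$, the solutions of $\iota ak\equiv1\ (q)$ then form a coset of the lattice
\[
\Lambda=\{(x_1/D,x_2/D):\ x_1,x_2\in\Z,\ \iota k^2x_1+x_2\equiv0\ (D)\}\supset\Z^2 .
\]
Its dual lattice consists of the $(m_1,m_2)\in\Z^2$ with
\begin{equation}\label{dual2}
m_1\equiv\iota k^2m_2\pmod D .
\end{equation}

Put $V=D^{1/1000}$. A non-zero dual vector of length at most $\sqrt D/V$ has $(m_1,D)=(m_2,D)=g$ for some proper divisor $g$ of $D$. There are $O(D/V^2g^2)$ such pairs $(m_1,m_2)$, and each allows $gq^{o(1)}$ units $k\bmod D$. So such short vectors occur for only $q^{1+o(1)}V^{-2}$ values of $k$, which we discard.

For the other classes, a reduced basis of $\Lambda$ has $V^{-1}\ll\sqrt D\,|\mathbf b_j|\ll V$. Average over the shifts $j_1\mathbf b_1+j_2\mathbf b_2$ with $1\le j_1,j_2\le T=\lfloor\sqrt D/V^2\rfloor$. These shifts have length $O(1/V)$. So, with an error $O(q^{1+o(1)}/V)$, we may replace each $e(\Phi(u,t))$ in $\Sigma_{r,i}$ by its mean over the shifts. On this box, $\Phi$ differs by $O(q^{-1/2})$ from its Taylor polynomial of a suitable fixed degree $s\ge2$. Let $K=K(s)$ be as in Lemma \ref{weyl}.

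Suppose that the mean at $(a/q,k/q)$ has modulus at least $2V^{-1/K}$. Apply Lemma \ref{weyl} to the quadratic coefficients. For some $Q\le V$, the Hessian of $Q\Phi$ at this point is then a bilinear form which is integral on $\Lambda$, plus a form of norm $O(VT^{-2}\cdot DV^2)=O(V^7)$. Insert $(1,0)\in\Lambda$ as one argument. As $\Phi_{uu}=0$, we obtain a solution of \eqref{dual2} with
\begin{equation}\label{near}
|m_1|\le U,\qquad|m_2-Qnrq\,y'(k/q)|\le U,\qquad\text{where }U=V^8 .
\end{equation}
We count the $k\in qI_0$ for which this can happen, for fixed $Q$ and $m_1$. The function $k\mapsto Qnrq\,y'(k/q)$ has derivative of constant sign and of size $\asymp Q|r|=o(U)$.

If $m_1=0$, then $D\mid m_2$, and \eqref{near} allows $O(qU/D)$ values of $k$.

Let $m_1\ne0$. Suppose that $k$ and $k+h$ both occur, with $1\le h\le U^2$. The corresponding values of $m_2$ differ by some $j$ with $|j|\le U^3$, and \eqref{dual2} gives
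\[
\iota jk^2(k+h)^2\equiv m_1(2hk+h^2)\pmod D .
\]
By Konyagin's theorem \cite{Ko}, a polynomial of degree at most $4$ whose content is coprime to the modulus $D'$ has $O(D'^{3/4})$ roots modulo $D'$. Our polynomial has content at most $|m_1|h^2\le U^5$, so it has $O(U^2D^{3/4})$ roots modulo $D$. There are $O(U^5)$ pairs $(h,j)$, and only $O(q/U^2)$ values of $k$ have no successor within distance $U^2$. So the count is $O(qU^{-2}+qU^7D^{-1/4})$.

Summing over the $O(VU)$ pairs $(Q,m_1)$ leaves $O(q/V)$ values of $k$. Each $k$ occurs with $O(1)$ values of $a$. Hence $\Sigma_{r,i}\ll q^{1+o(1)}V^{-1/K}$, which is negligible.

\subsection{The case $y''(t_0)\ne0$, with $D=q^{o(1)}$}

Put $A=q^{1/100}$, $H=\lfloor A^{1/4}\rfloor$, $T=\lfloor A^{1/8}\rfloor$ and $m=1000$, so that $T^m\ge q$. Let $\mathcal A$ be the set of primes in $(A,2A]$ not dividing $q$.

\medskip\noindent\emph{Shifting.}
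Cut $qI_0$ into blocks of length $\asymp\sqrt q$. For each block and each $p\in\mathcal A$, Dirichlet's theorem gives integers $1\le h\le H$ and $b$ such that $hp\,y'(k/q)=b+O(1/H)$ throughout the block. Then
\[
q\,y\big((k+jhp)/q\big)=q\,y(k/q)+jb+O(T/H)\qquad(1\le j\le T).
\]
Let $J(k)=\lfloor q\,y(k/q)+\omega\rfloor$. By averaging, we can choose $\omega\in[0,1]$ so that
\begin{equation}\label{Jlin}
J(k+jhp)=J(k)+jb\qquad(1\le j\le T)
\end{equation}
for all but a proportion $O(T/H)$ of the pairs $(k,p)$.

In \eqref{Sigma} we have $c\,y(k/q)\equiv raJ(k)/q+O(1/R)\pmod1$. The error here contributes $o(\Delta\varphi(q))$ to $\Sigma$, since each $k$ has $O(1)$ terms. The sum of $\tilde\psi$ over $a\equiv\overline{\iota k}\ (q)$ is a smooth periodic function of $\overline{\iota k}/q$, whose Fourier coefficients have $\ell^1$-norm $R^{O(1)}$. So it suffices to save a fixed power of $q$ in $\sum_{k\in qI_0}F(k)$, where
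\[
F(k)=e\big((n_0+n_1J(k))\,\overline{\iota k}/q\big)\ \text{ if }(k,q)=1,\qquad F(k)=0\ \text{ otherwise}.
\]
Here $n_0\in\Z$ is arbitrary, and $n_1=nr$ satisfies $0<|n_1|\le q^{o(1)}$.

Given $(k,p)$, define $0\le z<q$ by $k\equiv pz\ (q)$. Put
\[
(B_1,B_2)=\overline{\iota p}\,\big(n_0+n_1J(k),\ n_1b\big),\qquad B=B_2z-B_1h\pmod q .
\]
If $(z,h,q)>1$, then every $F(k+jhp)$ vanishes, and we set $W(z,h,B)=0$. Otherwise choose $\alpha,\beta$, depending only on $z$ and $h$, with $\beta z-\alpha h\equiv1\ (q)$. Then $(B_1,B_2)-B(\alpha,\beta)$ is a multiple of $(z,h)$ modulo $q$. So, under \eqref{Jlin},
\[
\Big|\sum_{j=1}^TF(k+jhp)\Big|=W(z,h,B):=\bigg|\sum_{\substack{1\le j\le T\\(z+jh,q)=1}}e\Big(\frac{B(\alpha+\beta j)\,\overline{(z+jh)}}q\Big)\bigg| .
\]
Let $Z(z,h,B)$ be the number of pairs $(k,p)$ giving the triple $(z,h,B)$. Shifting within each block, we get
\begin{equation}\label{burgess}
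\sum_{k\in qI_0}F(k)\ll\frac1{|\mathcal A|T}\sum_{z,h,B}ZW+\frac{qT}H+\sqrt q\,THA .
\end{equation}
We claim that
\begin{equation}\label{two}
\sum_{z,h,B}W^{2m}\ll q^{1+o(1)}H^2T^{2m},\qquad\sum_{z,h,B}Z^2\ll qA .
\end{equation}
Granting this, use $\sum Z\le q|\mathcal A|$ and H\"older's inequality
\[
\sum ZW\le\Big(\sum Z\Big)^{1-1/m}\Big(\sum Z^2\Big)^{1/2m}\Big(\sum W^{2m}\Big)^{1/2m}.
\]
The first term in \eqref{burgess} is then $\ll q^{1+o(1)}(H^2/A)^{1/2m}$, which is the required saving.

\medskip\noindent\emph{The first bound in \eqref{two}.}
Sum over $B$ and use $h(\alpha+\beta j)\equiv\beta(z+jh)-1$. The moment is at most $q$ times the number of solutions $(z,h,j_1,\dots,j_{2m})$ of
\[
\sum_{\ell\le m}\overline{(z+j_\ell h)}\equiv\sum_{\ell>m}\overline{(z+j_\ell h)}\pmod q .
\]
Tuples in which every value $j_\ell$ is repeated give $O(qHT^m)=O(HT^{2m})$ solutions.

Suppose instead that $j_1$, say, occurs only once. Clearing denominators gives a polynomial in $z$ of degree less than $2m$, whose value at $-j_1h$ is $\pm\prod_{\ell>1}h(j_\ell-j_1)$. It has fewer than $2m$ roots modulo any prime not dividing this value. The product of the primes dividing $q$ is at least $q/D^2$. So the polynomial has at most $q^{o(1)}h\prod_{\ell>1}(j_\ell-j_1,q)$ roots modulo $q$. Summing over $h$ and the $j_\ell$ gives $q^{o(1)}H^2T^{2m}$, as required.

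\medskip\noindent\emph{The second bound in \eqref{two}.}
We count pairs $(k,p)$ and $(k',p')$ giving the same triple. If $p=p'$ then $k=k'$, which contributes $O(qA)$. Let $p\ne p'$.

First suppose that $|p\,y''(k/q)-p'y''(k'/q)|\le1$. Cover $I_0^2$ by $O(A^2)$ squares of side $1/A$. Given $p'$ and the square containing $(k/q,k'/q)$, there are $O(1)$ choices of $p$, since $|y''|\gg1$ on $I_0$. Moreover $p'k-pk'$ is a multiple of $q$ with $O(1)$ possible values, and its value fixes $k$ modulo $p$. This leaves $O(q/A^2)$ pairs $(k,k')$. The total is $O(qA)$.

Now suppose that $|p\,y''(k/q)-p'y''(k'/q)|>1$. Write $t=z/q$, so that $k/q=pt-f$ and $k'/q=p't-f'$ with integers $f,f'\ll A$. Fix $(p,p',h,f,f',b,b')$, in $O(A^6H^3)=O(A^7)$ ways. Multiplying the equality of the two values of $B$ by $\iota pp'$ gives $\|\Psi(t)\|\le A^2/q$, where
\[
\Psi(t)=n_1(p'b-pb')t-n_1h\big(p'y(pt-f)-p\,y(p't-f')\big)+hn_0(p-p')/q .
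\]
On the interval where both arguments of $y$ lie in $I_0$, we have $\Psi'\ll A^3$ and
\[
\Psi''(t)=-n_1hpp'\big(p\,y''(pt-f)-p'y''(p't-f')\big).
\]
Cut this interval into $O(A^2)$ pieces of length at most $A^{-2}$, on each of which the last bracket varies by at most $\frac12$. On a piece containing a solution, $|\Psi''|\ge1$, and $\Psi$ comes near $O(A)$ integers. The set where $\Psi$ is within $A^2/q$ of a given integer consists of at most two intervals, of length $O(A/\sqrt q)$. So it contains $O(A\sqrt q)$ points $z/q$. The total is $O(A^{11}\sqrt q)=O(q)$. This proves \eqref{two}.

\subsection{The case $y''(t_0)=0$}

By Lemma \ref{flat}, we may replace $n\,y(t)$ in \eqref{Sigma} by $\alpha t+\beta$, with fixed $(\alpha,\beta)\notin\Q^2$.

Fix a small $\eta>0$. Let $\cP$ now consist of the primes not dividing $q$ in the intervals $(P,2P]$, where $P$ runs over the powers of $2$ in $[q^\eta,q^{1/10}]$. Put $\cL=\sum_{p\in\cP}1/p$. No prime of $\cP$ divides $r$.

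Fix $(r,i)$, and consider the pairs $(a,k)$ in \eqref{Sigma} with $c/C$ in a fixed interval covering the support of $\psi$. There are $q^{1-o(1)}$ of them. Let $f$ be a prime of $\cP$, or a product of two distinct such primes. By \eqref{weil1} with $\vartheta\in\frac1f\Z$, the number of pairs with $f\mid c$ is $1/f$ times the total, up to $O(q^{1/2+o(1)})$. So the number $\omega(c)$ of primes of $\cP$ dividing $c$ satisfies the Tur\'an--Kubilius bound: $(\omega(c)-\cL)^2$ has mean $O(\cL)$. Inserting $\omega(c)/\cL$ therefore changes $\Sigma$ by $O(\cL^{-1/2}\Delta\varphi(q))$, with a constant independent of $\eta$.

Write $c=pc_1$, and apply \eqref{param} to $c_1$, with $pk$ in place of $k$. This gives $c_1=ra_1+i_1q$, with $\iota pa_1k\equiv1\ (q)$ and $i\equiv pi_1\ (r)$. The primes of $\cP$ in $(P,2P]$, say $\pi_P$ in number, contribute $\Sigma_P/\cL$, where
\[
\Sigma_P=\sum_{r,i_1,a_1}\ \sum_p\sum_{\substack{k\in qI_0\\ \iota pa_1k\equiv1\ (q)}}e\Big(-\frac{l\,\overline{pi_1}}r\Big)\tilde\psi\Big(\frac{pc_1}C,\frac rR\Big)e\Big(pc_1\Big(\frac{\alpha k}q+\beta\Big)\Big).
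\]
It suffices to show that $\Sigma_P=o(\Delta\varphi(q)\pi_P/P)$ uniformly in $P$, and then to let $\eta\to0$.

The variable $a_1$ runs over the units modulo $q$ in an interval of length $\asymp q/R^2P$. So there are $O(\varphi(q)/P)$ triples $(r,i_1,a_1)$. Apply the Cauchy--Schwarz inequality in these variables. We must show that the resulting sum of squares is $o(\Delta^2\pi_P^2\varphi(q)/P)$. The diagonal $p=p'$ gives $O(\pi_P\varphi(q)/P)$, which is acceptable because $\Delta^2\pi_P\to\infty$.

For $p\ne p'$, the number $j=(pk-p'k')/q$ is an integer with $|j-(p-p')t_0|\le4P\Delta$. The phase depending on $a_1$ becomes $c_1\vartheta$, where
\[
\vartheta=\alpha j+\beta(p-p').
\]
For fixed $j$ we have $(k,k')=(k_0+p'z,\,k_0'+pz)$, where $k_0,k_0'$ are multiples of $q$ and $z$ runs over an interval of length $O(\Delta q/P)$. Both congruences become $\iota pp'a_1z\equiv1\ (q)$. By Lemma \ref{weil} and partial summation, the sum over $(a_1,z)$ is
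\[
\ll\frac{\Delta\varphi(q)}{R^2P^2}\big(\chi(r\vartheta)+o(1)\big).
\]
The error in \eqref{weil1} is absorbed because the first factor is at least $q^{4/5-o(1)}$. There are $O(R^2\pi_P^2P\Delta)$ tuples $(r,i_1,p,p',j)$. So it remains to show that $\chi(r\vartheta)$ has mean $o(1)$ over $|r|\ll R$ and $p,p',j$.

Fix an integer $h\ne0$. The proportion of $(p,p',j)$ with $\|h\vartheta\|\le R^{-1/2}$ tends to zero. If $\alpha\notin\Q$, this follows by varying $j$, since $P\Delta\to\infty$. If $\alpha\in\Q$, multiply by the denominator of $\alpha$, and use I.~M.~Vinogradov's theorem that $\beta'p$ equidistributes modulo $1$ for every irrational $\beta'$ \cite[Chapter 21]{IK}. For the remaining triples, $e(hr\vartheta)$ has mean $O(R^{-1/2})$ over $r$.

By Weyl's criterion, the numbers $r\vartheta$ equidistribute modulo $1$. On the other hand, $\chi(r\vartheta)\ge\epsilon$ forces $r\vartheta$ to lie within $q^{-1/4}$ of a finite subset of $\T$ depending only on $\epsilon$. So the mean of $\chi(r\vartheta)$ tends to zero. This completes the proof of Proposition \ref{critprop}. \qed

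\section{Completing the Proof of Theorem \ref{main}}\label{complete}

\begin{proof}[Proof of sufficiency]
Let $(N,M)$ be admissible. We must prove \eqref{goal}. Passing to a subsequence, we may assume that one of three cases holds.

If $N^{2/5}\le C\le N^{1-\delta}$ for a fixed $\delta>0$, Proposition \ref{bulkprop} applies.

Suppose that $C<N^{2/5}$, so that $M=o(N)$. Changing $t$ by $O(1/N)$ multiplies $\sigma(t)a(M)$ on the right by an element within $O(M/N)$ of the identity. As $\Theta$ is uniformly continuous,
\[
S=\int w(t)\,\Theta(\Gamma\sigma(t)a(M))\,dt+o(1).
\]
The same formula holds with $\lceil C^{9/4}\rceil$ in place of $N$, and for that value Proposition \ref{bulkprop} identifies the limit.

Finally, suppose that $N/C=N^{o(1)}$, and that $N$ has constant parity. Put $\iota=1$ for even $N$ and $\iota=2$ for odd $N$. The points of $\frac1N\Z$ are uniquely of the form $\iota k/2q$, with $q\mid\iota N/2$ and $(k,q)=1$. By \eqref{adm}, there is $K\to\infty$ such that the $q\le KC$ contribute $o(1)$ to $S$. Proposition \ref{critprop} applies along any sequence of the remaining $q$, and hence uniformly to all of them. Each contributes
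\[
\frac{2\varphi(q)}{\iota N}\Big(m_X(\Theta)\int w+o(1)\Big).
\]
Since $\sum_{q\mid\iota N/2}\varphi(q)=\iota N/2$, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of necessity]
Let $X_K$ be the set of $L+\zeta\in X$ such that $L$ contains a vector $(v_1,0)$ with $0<v_1\le K$. This set is closed and $m_X$-null. If \eqref{equi} holds, the proportion of our points in $X_K$ therefore tends to zero.

If $k/N$ has reduced denominator $q\le KC$, then its lattice contains $(q/C,0)$, so the point lies in $X_K$. The interval $I$ contains $|I|\varphi(q)+O(N^{o(1)})$ fractions with reduced denominator $q$. Summing over the divisors $q\le KC$ of $N$ gives \eqref{adm}.
\end{proof}

\section{Pigeonhole Statistics}\label{stats}

We use the correspondence between square roots and affine lattices from \cite{EM,Pa21}. Take $(x(t),y(t))=(t,t^2)$. The affine lattice $\Gamma\sigma(x_0)a(M)$ consists of the points
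\[
(U,V)=\big(z/C,\ C(z^2-n)\big),\qquad z\in x_0+\Z,\quad n\in\Z .
\]

\begin{proof}[Proof of Theorems \ref{pigeon} and \ref{process}]
The number $S_M(x_0,s)$ counts the pairs $(z,n)$ with $1\le n\le sM$ and
\[
z-\tfrac1{2M}\le\sqrt n<z+\tfrac1{2M}.
\]
These conditions force $z>1/2M$. For $z>1/2M$, they are equivalent to
\[
-U<V+\frac1{4C^3}\le U,\qquad U^2-\frac V{C^3}\le s .
\]
Fix $\eta>0$. For large $M$, it follows that $S_M(x_0,s)$ equals the number of lattice points in $\tau(s)$, unless the lattice meets the closed $\eta$-neighbourhood of $\partial\tau(s)$. The lattices which do so form a closed set. This set has measure $O(\eta)$, because the mean number of points of a random affine lattice in a region equals its area. In particular, $x\mapsto|x\cap\tau(s)|$ is continuous almost everywhere.

Apply Theorem \ref{main} with $I=[0,1)$, and let $\eta\to0$. For any $s_1,\dots,s_m$, the vector $(S_M(k/N,s_i))_{i\le m}$ converges in law to $(|x\cap\tau(s_i)|)_{i\le m}$. This is convergence of the finite-dimensional distributions of $\xi_{N,M}$. It proves Theorem \ref{process} and the first part of Theorem \ref{pigeon}.

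Now let $N\to\infty$ with $N^2/M\to0$. If $S_M(k/N,s)\ge1$, then $|z^2-n|\ll1/C$ for some $z\in k/N+\Z$ and some integer $n$. Multiplying by $N$ gives $\|k^2/N\|\ll N/C=o(1)$. The numbers $k^2/N$ equidistribute modulo $1$, by the Gauss sum bound
\[
\Big|\sum_{k\bmod N}e(hk^2/N)\Big|\le\sqrt{2N(h,N)} .
\]
So this happens for only $o(N)$ values of $k$, and $E_{0,N,M}(s)\to1$. Finally, $E_0(s)<1$ for $s>0$, because $|x\cap\tau(s)|$ has mean $s$.
\end{proof}

\end{document}
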